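\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Polar centroid bodies and volumes]
{Polar centroid bodies and volumes: a proof by separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yaskin and Yaskina determined, for $-1<p<1$, when an inclusion $\Gamma_p^*K\subset\Gamma_p^*L$ of polar $p$-centroid bodies forces $\vol(L)\le\vol(K)$. We give a short proof of their theorem which needs no Fourier transforms of distributions and no separate construction for $p=0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a star body in $\R^n$, $n\ge2$. All bodies in this note are origin-symmetric. For $p>-1$, $p\ne0$, the polar $p$-centroid body $\Gamma_p^*K$ has the Minkowski functional
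$$\|\xi\|_{\Gamma_p^*K}=\left(\frac1{\vol(K)}\int_K|(x,\xi)|^p\,dx\right)^{1/p}.$$
For $p=0$ one takes the geometric mean of $|(x,\xi)|$ over $K$. We are concerned with the implication
\begin{equation}\label{question}
\Gamma_p^*K\subset\Gamma_p^*L\quad\Longrightarrow\quad\vol(L)\le\vol(K).
\end{equation}

Lutwak \cite{L} for $p=1$, and Grinberg and Zhang \cite{GZ} for $p>1$, showed that (\ref{question}) is governed by embedding in $L_p$. The range $-1<p<1$ was settled by Yaskin and Yaskina \cite{YY}. The implication holds if $(\R^n,\|\cdot\|_K)$ embeds in $L_p$, and it fails for some convex $K$ if $L$ is smooth and strictly convex and $(\R^n,\|\cdot\|_L)$ does not embed in $L_p$. They concluded that (\ref{question}) is true for all convex bodies in exactly the following cases:

(i) $0<p<1$ and $n=2$;

(ii) $-1<p\le0$ and $n\le3$.

\noindent Together these cases say that $n+p\le3$.

The counterexamples in \cite{YY} come from three constructions, for $p>0$, $p<0$ and $p=0$. They rest on Fourier characterizations of embedding in $L_p$, spherical Parseval formulas, fractional derivatives, and the Fourier transforms of $\ln\|x\|$ and $\|x\|^{-n}$. Related problems were later studied by Haberl \cite{H}, and by Ellmeyer and Hofst\"atter \cite{EH}, whose treatment of the complex case also follows the Fourier route.

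Here all of the above statements for $-1<p<1$ are proved without this apparatus. We regard embedding in $L_p$ as a Lagrange multiplier condition. Deform $L$, keeping its volume fixed. If some deformation shrinks $\Gamma_p^*L$ in every direction to first order, we get a counterexample. If none does, the Hahn--Banach theorem gives a probability measure whose potential is constant on $\partial L$, and this measure is an embedding. No integral transform is inverted in this step. It needs only a $C^2$ boundary, and the curvature may vanish at some points.

We also prove the facts about embeddings that lead to (i) and (ii). Beyond basic analysis, probability and convexity, the only results used for this are Brunn's theorem and Radon's inversion formula in $\R^3$. Both are stated where they are needed.

Several ideas are borrowed. Integrating the hypothesis against a measure, and perturbing a body to get the converse, is Lutwak's scheme \cite{L}. The last step of Theorem \ref{positive} is the argument behind an inequality of Milman and Pajor \cite[Section 2.2]{MP}. Duality arguments for such classes of bodies appear in \cite{GLW} and \cite{GZ}. The role of the threshold $n+p=3$ for embeddings is known from \cite{K2} and \cite{KKYY}. In the plane we use the classical embedding by stable variables \cite{BDK}. In $\R^3$ we apply Brunn's theorem as in \cite{GKS} and \cite{KKYY}, avoiding distributions in the spirit of \cite{BFM}. The proof of Corollary \ref{high} is a form of Koldobsky's second derivative test \cite{K1}, carried out with Gaussian vectors; compare \cite{KZ}.

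\section{Volume inequalities for $-1<p<1$}

Fix $p\in(-1,1)$, and write $|x|$ for the Euclidean norm. Put
$$\phi(t)=\int_1^ts^{p-1}ds,\qquad k(x,\xi)=\phi(|(x,\xi)|).$$
Thus $\phi(t)$ is $(t^p-1)/p$ or $\ln t$, and $\phi(0)=-\infty$ if $p\le0$. The function $\phi$ is strictly increasing, and
\begin{equation}\label{scale}
\phi(st)=\phi(s)+s^p\phi(t),\qquad s>0,\ t\ge0.
\end{equation}
In particular, if $\phi(W)$ has mean $\phi(c)$, then $\phi(sW)$ has mean $\phi(sc)$. Let
$$\Phi_K(\xi)=\frac1{\vol(K)}\int_Kk(x,\xi)\,dx=\phi\big(\|\xi\|_{\Gamma_p^*K}\big),\qquad\xi\in S^{n-1}.$$
The inclusion $\Gamma_p^*K\subset\Gamma_p^*L$ means that $\Phi_L\le\Phi_K$.

We write polar coordinates in terms of the cone probability measure $\sigma_K$ on $\partial K$:
\begin{equation}\label{polar}
\frac1{\vol(K)}\int_{\R^n}f(x)\,dx=\int_{\partial K}\int_0^\infty f(u^{1/n}x)\,du\,d\sigma_K(x).
\end{equation}
Since $p>-1$, the functions $k(\cdot,\xi)$, $\xi\in S^{n-1}$, are rotations of one function that is integrable on the sphere and on every ball. Hence $\Phi_K$ is continuous, and it changes uniformly little when the radial function of $K$ does. By (\ref{scale}), $\xi\mapsto k(\cdot,\xi)$ is also a continuous map into $L_1(\sigma_K)$. These facts justify our uses of Fubini's theorem for the kernel $k$.

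As in \cite{YY}, the space $(\R^n,\|\cdot\|_K)$ {\it embeds in $L_p$} if there is a finite positive measure $\mu$ on $S^{n-1}$ such that, for all $x\ne0$,
$$\|x\|_K^p=\int|(x,\xi)|^pd\mu(\xi)\quad\text{or}\quad\ln\|x\|_K=\int\ln|(x,\xi)|\,d\mu(\xi)+C,$$
according as $p\ne0$ or $p=0$. In the second case homogeneity forces $\mu$ to have mass one. So both definitions ask for a probability measure $\mu$ and a number $c>0$ with
\begin{equation}\label{embed}
U_\mu(x):=\int_{S^{n-1}}k(x,\xi)\,d\mu(\xi)=\phi(c\|x\|_K),\qquad x\ne0.
\end{equation}
For any probability measure $\mu$, the mean $\int U_\mu\,d\sigma_K$ is finite and has the form $\phi(c)$ with $c>0$, because $(x,\xi)\ne0$ almost everywhere. Therefore, by (\ref{scale}), {\it condition (\ref{embed}) holds as soon as $U_\mu$ is constant on $\partial K$.}

\begin{Thm}\label{positive}
Let $K$ and $L$ be star bodies with $\Gamma_p^*K\subset\Gamma_p^*L$. If $(\R^n,\|\cdot\|_K)$ embeds in $L_p$, then $\vol(L)\le\vol(K)$.
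\end{Thm}

\begin{proof}
Otherwise some $M=\lambda L$ with $\lambda<1$ has the same volume as $K$, and $\Phi_M<\Phi_L\le\Phi_K$. Integration against the measure in (\ref{embed}) gives $\int_MU_\mu<\int_KU_\mu$. This is impossible: $U_\mu\ge\phi(c)$ on $M\setminus K$, $U_\mu\le\phi(c)$ on $K\setminus M$, and these two sets have equal volume.
\end{proof}

\begin{Cor}\label{low}
If $n+p\le3$, then (\ref{question}) holds for every convex body $K$ and every star body $L$ in $\R^n$.
\end{Cor}

\begin{proof}
Given a counterexample, shrink $L$ slightly, so that $\Phi_L<\Phi_K$ and still $\vol(L)>\vol(K)$. Both inequalities survive a small change of $K$. By Theorem \ref{positive} it is therefore enough to find $\mu$ with $U_\mu$ constant on $\partial K$ when $K$ is a convex polygon, and when $p\le0$ and $K$ is an infinitely smooth convex body in $\R^3$.

Let $K$ be a polygon. Its polar is a sum of segments, so $\|x\|_K=\sum_j|(x,v_j)|$. Put $Y=\sum_jZ_jv_j$, where the $Z_j$ are independent standard Cauchy variables. For $x\in\partial K$ the variable $(x,Y)$ is again standard Cauchy, so by (\ref{scale})
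$$\E\,\phi(|Z_1|)=\E\,\phi(|Y|)+\E\big[|Y|^p\,k(x,Y/|Y|)\big].$$
The expectations are finite, since $|p|<1$ and $|(x,Y)|/|x|\le|Y|\le\sum|Z_j||v_j|$. We may thus take for $\mu$ the law of $Y/|Y|$ under the weight $|Y|^p/\E|Y|^p$.

Now let $K\subset\R^3$ be smooth and $p\le0$. Choose a smooth non-increasing function $\psi$ on $[0,\infty)$, equal to $1$ near $0$ and to $0$ near infinity. Put
$$f(x)=\psi(\|x\|_K),\qquad F_\xi(t)=\int_{(x,\xi)=t}f(x)\,dx.$$
By Brunn's theorem, the area of $K\cap\{(x,\xi)=t\}$ is even in $t$ and non-increasing for $t\ge0$. The same is true of $F_\xi$, because $f$ is an average of indicators of dilates of $K$. Radon's formula for $f\in C_c^\infty(\R^3)$ reads
\begin{equation}\label{radon}
-8\pi^2f(x)=\int_{S^2}F_\xi''((x,\xi))\,d\xi.
\end{equation}
(It is the Laplacian of the identity $2\pi\int f(y)|x-y|^{-1}dy=\int_{S^2}F_\xi((x,\xi))\,d\xi$.)

Define $w(\xi)=\int_0^\infty F_\xi'''(s)s^{-p}ds$. If $p=0$, then $w(\xi)=-F_\xi''(0)\ge0$, and $\int w=8\pi^2$ by (\ref{radon}). If $p<0$, two integrations by parts, using $F_\xi'(0)=0$, give
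$$w(\xi)=p(p+1)\int_0^\infty F_\xi'(s)s^{-p-2}ds>0.$$
So $w(\xi)\,d\xi$ is a positive multiple of a probability measure $\mu$. For $a,b>0$,
$$\int_0^\infty\frac{F_\xi''(ra)-F_\xi''(rb)}{r^{p+1}}\,dr=\int_b^a\!\int_0^\infty F_\xi'''(rt)\,r^{-p}\,dr\,dt=w(\xi)\big(\phi(a)-\phi(b)\big).$$
The same computation bounds the integral of the absolute value by $C|\phi(a)-\phi(b)|$, with $C$ independent of $\xi$. Take $x,y\in\partial K$, put $a=|(x,\xi)|$, $b=|(y,\xi)|$, and integrate over $\xi\in S^2$. The left side gives zero by (\ref{radon}) and Fubini's theorem, since $f(rx)=f(ry)$ for all $r$. Hence $U_\mu(x)=U_\mu(y)$.
\end{proof}

\section{Counterexamples for $-1<p<1$}

Separation will make $U_\mu$ constant only on a dense part of the boundary. The next lemma shows that this suffices. For $p>0$ it is obvious, since $U_\mu$ is then continuous.

\begin{Lem}\label{dense}
Let $L$ be a star body, $\mu$ a probability measure on $S^{n-1}$, and $a=\int U_\mu\,d\sigma_L$. If $U_\mu=a$ on a dense subset of $\partial L$, then $(\R^n,\|\cdot\|_L)$ embeds in $L_p$.
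\end{Lem}

\begin{proof}
By Fatou's lemma $U_\mu$ is upper semicontinuous, so $U_\mu\ge a$ on $\partial L$. Since its mean is $a$, equality holds $\sigma_L$-almost everywhere. Write $a=\phi(c)$. By (\ref{scale}), $U_\mu(x)$ is finite for every $x\ne0$ and equals $\phi(c\|x\|_L)$ for almost every $x$. It remains to check that, for each $x\ne0$, the mean of $U_\mu$ over the ball of radius $r$ about $x$ tends to $U_\mu(x)$ as $r\to0$.

This mean is $\int A_r((x,\xi))\,d\mu(\xi)$, where $A_r(t)=\E\,\phi(|t+rV|)$ and $V$ is a coordinate of a uniform point of the unit ball. The density of $V$ is even and unimodal, so $A_r(t)\ge A_r(0)=\phi(\kappa r)$ with a constant $\kappa\in(0,1)$. If $r\le|t|/2$, we also have $A_r(t)\ge\phi(|t|/2)$. Therefore
$$\phi(\kappa|t|/2)\le A_r(t)\le\phi(|t|+1),\qquad0<r\le1.$$
At $t=(x,\xi)$ both bounds are $\mu$-integrable, because $U_\mu(x)$ is finite. As $A_r(t)\to\phi(|t|)$, dominated convergence finishes the proof.
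\end{proof}

\begin{Thm}\label{negative}
Let $L$ be a strictly convex body with $C^2$ boundary. If $(\R^n,\|\cdot\|_L)$ does not embed in $L_p$, then some convex body $K$ satisfies
$$\Gamma_p^*K\subset\Gamma_p^*L\qquad\text{and}\qquad\vol(K)<\vol(L).$$
\end{Thm}

\begin{proof}
Write $\sigma=\sigma_L$, and let $\Omega\subset\partial L$ be the open set where the Gauss curvature is positive. It is dense. Indeed, the Gauss map is a $C^1$ homeomorphism onto the sphere, so its Jacobian cannot vanish on a non-empty open set.

For an even $C^2$ function $g$ on $\partial L$ with compact support in $\Omega$, put $h=g-\int g\,d\sigma$ and
$$L_\epsilon=\{u^{1/n}x:\ x\in\partial L,\ 0\le u\le1+\epsilon h(x)\}.$$
This body is convex for small $\epsilon$: over the support of $g$ the principal curvatures stay positive, and elsewhere the boundary is only dilated. By (\ref{polar}), $\vol(L_\epsilon)=\vol(L)$. By (\ref{polar}) and (\ref{scale}), uniformly in $\xi\in S^{n-1}$,
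\begin{align*}
\Phi_{L_\epsilon}(\xi)-\Phi_L(\xi)&=\int_{\partial L}\int_1^{1+\epsilon h(x)}\big[\phi(u^{1/n})+u^{p/n}k(x,\xi)\big]\,du\,d\sigma(x)\\
&=\epsilon\,Tg(\xi)+O(\epsilon^2),
\end{align*}
where $Tg(\xi)=\int h(x)k(x,\xi)\,d\sigma(x)$ is continuous in $\xi$ and linear in $g$.

Suppose that $Tg>0$ on $S^{n-1}$ for some $g$. Then $\Phi_{L_\epsilon}>\Phi_L$ for a small $\epsilon>0$, and $K=\lambda L_\epsilon$ has the required properties when $\lambda<1$ is close to $1$.

Otherwise the linear subspace $\{Tg\}$ of $C(S^{n-1})$ misses the open convex cone of strictly positive functions. By the Hahn--Banach and Riesz theorems, some probability measure $\mu$ annihilates this subspace. With $a=\int U_\mu\,d\sigma$ we get, for every $g$,
$$0=\int_{S^{n-1}}Tg\,d\mu=\int_{\partial L}h\,U_\mu\,d\sigma=\int_{\partial L}g\,(U_\mu-a)\,d\sigma.$$
Since $U_\mu$ is even, $U_\mu=a$ almost everywhere on $\Omega$. By Lemma \ref{dense}, $(\R^n,\|\cdot\|_L)$ embeds in $L_p$, contrary to the hypothesis.
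\end{proof}

\begin{Cor}\label{high}
If $n+p>3$, then (\ref{question}) fails for some convex bodies $K$ and $L$ in $\R^n$. One can take for $L$ the unit ball of $\ell_4^n$.
\end{Cor}

\begin{proof}
This ball is smooth and strictly convex, so by Theorem \ref{negative} we need only show that $\ell_4^n$ does not embed in $L_p$. Let $\gamma_1,\dots,\gamma_n$ be independent standard Gaussian variables. For $t>0$ put
$$X_t=(\gamma_1,\dots,\gamma_{n-1},\sqrt t\,\gamma_n),\qquad H(t)=\E\,\phi(\|X_t\|_4).$$
Suppose that (\ref{embed}) holds for $\|\cdot\|_4$, and define $m>0$ by $\phi(m)=\E\,\phi(|\gamma_1|)$. The variable $(X_t,\xi)$ is Gaussian with variance $1-\xi_n^2+t\xi_n^2$, so
$$\phi(c)+c^pH(t)=\E\,U_\mu(X_t)=\int_{S^{n-1}}\phi\Big(m\sqrt{1-\xi_n^2+t\xi_n^2}\Big)\,d\mu(\xi).$$
Since $u\mapsto\phi(m\sqrt u)$ is concave, $H$ is concave.

On the other hand, with $S=\gamma_1^4+\dots+\gamma_{n-1}^4$,
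$$H'(t)=\tfrac12\,\E\big[t\gamma_n^4\,(S+t^2\gamma_n^4)^{p/4-1}\big]>0.$$
As $t\gamma_n^2\le(S+t^2\gamma_n^4)^{1/2}$, the expression in brackets is at most $\gamma_n^2S^{(p-2)/4}$. This bound is integrable precisely when $2-p<n-1$, which is our assumption. Dominated convergence justifies the differentiation and shows that $H'(t)\to0$ as $t\to0$. This is impossible for a positive non-increasing function $H'$.
\end{proof}

Corollaries \ref{low} and \ref{high} together give (i) and (ii).

\begin{thebibliography}{KKYY}

\bibitem[BFM]{BFM} F.~Barthe, M.~Fradelizi and B.~Maurey, {\it A short solution to the Busemann--Petty problem}, Positivity {\bf 3} (1999), 95--100.

\bibitem[BDK]{BDK} J.~Bretagnolle, D.~Dacunha-Castelle and J.-L.~Krivine, {\it Lois stables et espaces $L^p$}, Ann. Inst. H. Poincar\'e Sect. B {\bf 2} (1966), 231--259.

\bibitem[EH]{EH} S.~Ellmeyer and G.~C.~Hofst\"atter, {\it Busemann--Petty type problems on complex vector spaces}, arXiv:2404.05630.

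\bibitem[GKS]{GKS} R.~J.~Gardner, A.~Koldobsky and T.~Schlumprecht, {\it An analytic solution to the Busemann--Petty problem on sections of convex bodies}, Ann. of Math. {\bf 149} (1999), 691--703.

\bibitem[GLW]{GLW} P.~Goodey, E.~Lutwak and W.~Weil, {\it Functional analytic characterizations of classes of convex bodies}, Math. Z. {\bf 222} (1996), 363--381.

\bibitem[GZ]{GZ} E.~Grinberg and G.~Zhang, {\it Convolutions, transforms, and convex bodies}, Proc. London Math. Soc. {\bf 78} (1999), 77--115.

\bibitem[H]{H} C.~Haberl, {\it $L_p$ intersection bodies}, Adv. Math. {\bf 217} (2008), 2599--2624.

\bibitem[KKYY]{KKYY} N.~J.~Kalton, A.~Koldobsky, V.~Yaskin and M.~Yaskina, {\it The geometry of $L_0$}, arXiv:math/0412371.

\bibitem[KZ]{KZ} N.~J.~Kalton and M.~Zymonopoulou, {\it Positive definite distributions and normed spaces}, arXiv:1001.1412.

\bibitem[K1]{K1} A.~Koldobsky, {\it Second derivative test for isometric embeddings in $L_p$}, arXiv:math/9702211.

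\bibitem[K2]{K2} A.~Koldobsky, {\it Fourier Analysis in Convex Geometry}, Amer. Math. Soc., Providence, RI, 2005.

\bibitem[L]{L} E.~Lutwak, {\it Centroid bodies and dual mixed volumes}, Proc. London Math. Soc. {\bf 60} (1990), 365--391.

\bibitem[MP]{MP} V.~D.~Milman and A.~Pajor, {\it Isotropic position and inertia ellipsoids and zonoids of the unit ball of a normed $n$-dimensional space}, Lecture Notes in Math. {\bf 1376}, Springer, 1989, 64--104.

\bibitem[YY]{YY} V.~Yaskin and M.~Yaskina, {\it Centroids and comparison of volumes}, arXiv:math/0503290; published as {\it Centroid bodies and comparison of volumes}, Indiana Univ. Math. J. {\bf 55} (2006).

\end{thebibliography}

\end{document}
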